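\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Nc}{N_{\mathrm c}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\sech}{\operatorname{sech}}

\title{Existence of narrow exotic tetraquarks in large-$\Nc$ QCD\\
at a critical quark mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flavor-exotic tetraquarks are studied in four-dimensional QCD with
fundamental quarks of finite mass and a large number $\Nc$ of colors.
At a critical value of the light-quark mass, an ordinary scalar meson
reaches an $S$-wave two-meson threshold. It is shown, from the
standard large-$\Nc$ rules and a nondegeneracy assumption, that
tetraquarks with four different flavors then exist for all
sufficiently large $\Nc$. They form an Efimov tower with $J^P=0^-$,
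with binding energies of order $\Nc^{-2}$ and decay widths
$O(\Nc^{-5})$. The states are molecular, and the distance of the
scalar meson from threshold must be adjusted to within $O(\Nc^{-2})$.
\end{abstract}

\section{Exotic mesons in QCD}\label{s1}

The flavor quantum numbers of an ordinary meson can be carried by one
quark and one antiquark. A hadron with the content
$\overline q_1\overline q_3q_2q_4$, all four flavors being different,
cannot be of this kind and cannot mix with one. Any pole in such a
channel is therefore a tetraquark. It is called \textit{compact} if
the confining force holds it together directly, and
\textit{molecular} if it is bound by forces between mesons.

Both possibilities meet difficulties at large $\Nc$. A color-singlet
four-quark operator creates two free mesons at leading order, and the
forces between mesons vanish as $1/\Nc$. Much of the work on the
subject has accordingly been conditional: a tetraquark is assumed to
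exist, and its width is bounded.

We address the question of existence. We show that tetraquarks are
present at arbitrarily large $\Nc$, in four dimensions and with quark
masses that have finite limits, when one of these masses takes a
critical value. We also determine their binding energies, structure
and widths.

\section{Mesons at large \boldmath$\Nc$}\label{s2}

We consider $\mathrm{SU}(\Nc)$ gauge theory in the limit of 't~Hooft
\cite{tHooft}, with four fundamental quarks. Flavors 1 and 3 have a
common mass $m_Q$. Flavors 2 and 4 have a common mass $m_q<m_Q$ and
form an isospin doublet. We call the two pairs heavy and light,
although $m_Q$ is finite and independent of $\Nc$.

The lightest pseudoscalar and scalar mesons of content
$\overline q_iq_\alpha$ ($i=1,3$; $\alpha=2,4$) are denoted by
$P_{i\alpha}$ and $S_{i\alpha}$. The lightest pseudoscalars made of
light quarks are the triplet $\pi^a$ and the singlet $\eta$.

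We take as given the usual properties of the limit
\cite{tHooft,Witten,WV}.
\begin{itemize}
\item[(A1)] Meson masses have finite limits, with corrections
$O(1/\Nc)$, and depend continuously on the quark masses.
\item[(A2)] A vertex joining $k$ mesons is $O(\Nc^{1-k/2})$. The
singularities of amplitudes are those produced by the propagation of
hadrons.
\item[(A3)] Chiral symmetry is spontaneously broken: as $m_q\to0$,
$M_\pi$ vanishes while $M_S-M_P$ remains positive.
\item[(A4)] The $\eta$ and the pions form a $\mathrm U(2)$ multiplet
at leading order. The splitting $M_\eta-M_\pi$ is positive and of
order $1/\Nc$.
\end{itemize}

\section{Earlier results on tetraquarks}\label{s3}

Witten and Coleman argued against tetraquarks from the factorization
of correlation functions \cite{Witten,Coleman}. Weinberg noted that a
pole could occur in a subleading term, with a width $O(\Nc^{-1})$
\cite{Weinberg}. Knecht and Peris, and Cohen and Lebed, lowered this
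to $O(\Nc^{-2})$ in exotic channels \cite{KP,CL}. The latter authors
also judged such states unlikely to exist.

Lucha, Melikhov and Sazdjian found that poles of the largest allowed
strength require two fully exotic tetraquarks, each with a preferred
decay channel and a width $O(\Nc^{-2})$ \cite{LMS1}. Maiani, Polosa
and Riquer obtained $\Nc^{-3}$ and $\Nc^{-4}$ from further selection
rules \cite{MPR}. Sazdjian's account \cite{Saz}, which is our starting
point, stresses that all these results are upper bounds and that none
establishes existence. Later work argued against compact flavor-exotic
states \cite{LMS2}, and concluded that molecular ones should also
disappear as $\Nc$ grows \cite{LMS3}.

Existence has been obtained by changing the limit or the theory.
Czarnecki, Leng and Voloshin, and Allaman et al., find bound states
when a quark mass ratio grows at least like $\Nc$ \cite{CLV,Allaman}.
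Cai and Cohen take the heavy-quark limit \cite{Cai}. Liu, Nowak and
Zahed find Efimov-type heavy tetraquarks in a holographic model
\cite{LNZ}. Cohen and Lebed use two-index antisymmetric quarks
\cite{CLAS}. Sazdjian finds a shallow bound state in two-dimensional
QCD \cite{Saz2D}; with one space dimension, an arbitrarily weak
attraction suffices. We know of no existence result for
four-dimensional QCD with fundamental quarks of finite mass at
$\Nc\to\infty$.

\section{Weak point of the argument against binding}\label{s4}

In three space dimensions, a force of strength $1/\Nc$ does not bind
if its range is fixed. However, the range is not always fixed. The
pion exchanged in $SP\to PS$ carries the energy $M_S-M_P$. It
approaches its mass shell, and the range diverges, when
\begin{equation}\label{delta}
\delta\equiv M_S-M_P-M_\pi
\end{equation}
tends to zero.

At $\Nc=\infty$, this necessarily happens for some $m_q$. By (A3),
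$\delta>0$ for small $m_q$. For
$\Lambda_{\rm QCD}\ll m_q\le m_Q$, the mesons are nonrelativistic.
Then $M_\pi\simeq2m_q$, whereas $M_S-M_P$ is an orbital excitation
energy much smaller than $m_q$, so that $\delta<0$. Thus, for every
sufficiently large fixed $m_Q$, $\delta$ changes sign at some
$m_q^*>0$. This value stays bounded as $m_Q$ increases.

We assume that the crossing is nondegenerate, in the following sense.
\begin{itemize}
\item[(B1)] At $m_q^*$, the $\pi$ and $\eta$ are the lightest hadrons,
and $P$ is the lightest hadron carrying one heavy antiquark.
\item[(B2)] There is no further accidental coincidence of masses or
thresholds at $M_P+M_\pi$ or at $2M_P+M_\pi$.
\item[(B3)] The $SP\pi$ coupling, which all symmetries allow, is not
zero at leading order. In the normalization of Eq.~(\ref{H}) below,
$g^2=g_0^2/\Nc$ with $g_0\ne0$.
\end{itemize}
We do not derive (A) and (B) from the QCD Lagrangian. The situation
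they describe has a counterpart at $\Nc=3$: at $M_\pi\simeq391$~MeV,
lattice QCD finds a scalar $D$ meson close to the $D\pi$ threshold and
strongly coupled to it \cite{Moir}.

At finite $\Nc$, we define $\delta$ through the value of the inverse
$S$ propagator at the $P\pi$ threshold. It differs from its limit by
$O(1/\Nc)$, so it vanishes at some $m_q^*(\Nc)\to m_q^*$. Setting
$m_q=m_q^*(\Nc)$ amounts to comparing theories with different $\Nc$ at
the same value, namely one, of $(M_S-M_P)/M_\pi$.

Our result is the following.

\medskip\noindent
\textit{Assume {\rm(A)} and {\rm(B)}, and set $m_q=m_q^*(\Nc)$.
Consider the channel $\overline q_1\overline q_3q_2q_4$ with
$J^P=0^-$ and isospin zero, symmetric under $1\leftrightarrow3$. For
each $n=0,1,2,\dots$ and all sufficiently large $\Nc$, it contains a
tetraquark $T_n$ of mass $M_S+M_P-B_n$ and width $\Gamma_n$, with}
\begin{equation}\label{main}
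B_n=\frac{g_0^4\mu^3}{2\pi^2}\,\frac{\kappa_n^2}{\Nc^2}
\Big[1+O(\Nc^{-1/2})\Big],\qquad \Gamma_n=O(\Nc^{-5}).
\end{equation}
\textit{Here $\mu=M_PM_\pi/(M_P+M_\pi)$, and the numbers $\kappa_n>0$
depend only on $M_P/M_\pi$.}
\medskip

Several ingredients are known. Binding by a nearly on-shell $S$-wave
exchange was proposed for $DD_{s0}^*$ by Cohen, Gelman and Nussinov
\cite{CGN}, and developed in \cite{SS,Geng}. Braaten and Hammer, and
Hyodo, Hatsuda and Nishida, proposed tuning quark masses to produce
universal three-nucleon and three-pion states \cite{BH,HHN}. The
three-body equation we shall reach describes the Efimov effect
\cite{Efimov} at a narrow Feshbach resonance. It has been studied in
atomic physics by Petrov, by Gogolin, Mora and Egger, and by Castin
and Tignone \cite{Petrov,GME,CT}. What is added here is the controlled
reduction of large-$\Nc$ QCD to that problem, in a flavor-exotic
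channel where the attraction has full strength, and the resulting
existence statement and width law.

\section{Line of approach}\label{s5}

\subsection{Reduction at threshold}

We work at total energies close to $2M_P+M_\pi$. By (B1) and (B2), the
only slow on-shell particles are $P$, $S$, $\pi$ and $\eta$. All other
modes are separated from them by an $\Nc$-independent gap and are
integrated out by the usual threshold expansion \cite{BS}. This gives
a local nonrelativistic theory, which conserves the numbers $n_P+n_S$
and $n_S+n_\pi+n_\eta$.

Some two-meson channels $XY$ may be open, for instance $P$ together
with its vector partner. Their relative momenta are $O(\Nc^0)$. They
contribute local, complex terms, provided that the amplitudes
$SP\to XY$ are regular at threshold. To check this, note that
$M_X,M_Y\ge M_P$ and $M_X+M_Y<M_S+M_P$ imply $M_X<M_S$. With $S$ at
rest and $X$ moving,
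\begin{equation}\label{regular}
(p_S-p_X)^2<(M_S-M_X)^2\le M_\pi^2 ,
\end{equation}
and similarly for $Y$. No exchanged hadron can be on shell. By (B1),
no channel with three or more hadrons lies below $PP\pi$.

According to (A2), a term with $k$ fields has a coefficient
$O(\Nc^{1-k/2})$. Let it contain $j$ derivatives, a time derivative
counting as two. We rescale
\begin{equation}
\mathbf x\to\Nc\,\mathbf x,\qquad t\to\Nc^2\,t,\qquad
\text{fields}\to\Nc^{-3/2}\times\text{fields},
\end{equation}
which leaves the kinetic terms unchanged. The coefficient of the term
in the action becomes of order
\begin{equation}\label{count}
\Nc^{5}\;\Nc^{-3k/2}\;\Nc^{-j}\;\Nc^{1-k/2}=\Nc^{\,6-2k-j}.
\end{equation}
All the fields are spinless, so $j$ is even. Apart from the mass and
kinetic terms, only $k=3$, $j=0$ survives. Every other term, including
all contact interactions and relativistic corrections, is suppressed
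by at least $\Nc^{-2}$.

The limiting dynamics is therefore given by
\begin{equation}\label{H}
H=H_{\rm kin}+\int d^3x\,\Big\{\delta_0\,S^\dagger S
+(M_\eta-M_\pi)\,\eta^\dagger\eta
+\frac{g}{\sqrt3}\big[S_i^\dagger(\tau^a\pi^a+\eta)P_i
+\text{h.c.}\big]\Big\}.
\end{equation}
The cubic vertex has no small parameter after the rescaling and must
be treated to all orders. Its only divergence, in the $S$ self-energy,
turns the bare parameter $\delta_0$ into $\delta$.

\subsection{The bound-state equation}

We first omit the $\eta$; it is restored in Sec.~\ref{s6}. Summing the
$P\pi$ bubbles gives the inverse $S$ propagator, at energy $E$ from
the $P\pi$ threshold,
\begin{equation}\label{prop}
-D^{-1}(E)=\delta-E+\frac{k_*}{2\mu}\sqrt{-2\mu E},\qquad
k_*=\frac{g^2\mu^2}{\pi}=\frac{g_0^2\mu^2}{\pi\Nc}.
\end{equation}
At $\delta=0$, the $P\pi$ scattering length is infinite and the
effective range is $-2/k_*$. The latter is of order $\Nc$, far larger
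than the size of a meson.

The tetraquark sector of (\ref{H}) has just two components, $SP$ and
$PP\pi$. Let $\psi_{i\alpha,j\beta}(\bp)$ be the amplitude for
$S_{i\alpha}$ and $P_{j\beta}$, with momenta $-\bp$ and $\bp$. We
eliminate the $PP\pi$ component. The pion is either reabsorbed by the
same $P$, which gives the self-energy in (\ref{prop}), or absorbed by
the other one. In the second case the energy denominator is
\begin{equation}
-E+\frac{p^2+q^2}{2M_P}+\frac{(\bp+\bq)^2}{2M_\pi}.
\end{equation}

Let $\Pi_Q$ exchange the heavy indices $i,j$, and $\Pi_q$ the light
indices $\alpha,\beta$. Pion exchange carries the isospin factor
$\tau^a\otimes\tau^a/3=(2\Pi_q-1)/3$. It also interchanges the roles
of the two mesons, which gives $\Pi_Q\Pi_q$. Its flavor factor is thus
\begin{equation}\label{lambda}
\lambda=\tfrac13\,\Pi_Q\,(2-\Pi_q)=
\begin{cases}\Pi_Q&(I=0),\\[2pt] \Pi_Q/3&(I=1).\end{cases}
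\end{equation}
The value $\lambda=1$ belongs to the combination
\begin{equation}\label{flavor}
S_{12}P_{34}+S_{32}P_{14}-S_{14}P_{32}-S_{34}P_{12}.
\end{equation}

We measure momenta in units of $k_*$ and energies in units of
$k_*^2/2\mu$. In these units we write $E=-\kappa^2$ and $\delta=d$,
and define
\begin{equation}
b=\sin\gamma=\frac{M_P}{M_P+M_\pi},\qquad c=\cos\gamma,\qquad
\omega=\sqrt{\kappa^2+c^2p^2}.
\end{equation}
The $SP$ reduced mass is $\mu/c^2$. The Schr\"odinger equation
becomes
\begin{gather}
\cA(\kappa)\psi\equiv
\big(\omega^2+\omega+d-\lambda K_\kappa\big)\psi=0,\label{STM}\\
(K_\kappa\psi)(\bp)=\frac1{2\pi^2}\int
\frac{d^3q\;\psi(\bq)}{\kappa^2+p^2+q^2+2b\,\bp\cdot\bq}.
\end{gather}
The number of colors has disappeared from it.

The quantity
$\langle\psi,(\partial\cA/\partial\kappa^2)\psi\rangle$ is the squared
norm of the full two-component state. Hence
\begin{equation}\label{mono}
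\partial\cA/\partial\kappa^2\ge1 .
\end{equation}
For an energy $-\kappa^2$ below the continuum, the number of levels
below it therefore equals the number of negative eigenvalues of
$\cA(\kappa)$.

\section{The spectrum}\label{s6}

\subsection{Existence of the tower}

We take $\psi$ rotation invariant, which corresponds to $J^P=0^-$. As
in \cite{GME,CT}, we use hyperbolic variables:
\begin{equation}
p=\frac\kappa c\sinh t,\qquad q=\frac\kappa c\sinh t',\qquad
\omega=\kappa\cosh t,\qquad \varphi(t)=p\,\omega\,\psi(p).
\end{equation}
The angular integral in $K_\kappa$ produces the logarithm of the ratio
of the two expressions
\begin{equation}
\kappa^2+p^2+q^2\pm2bpq=\frac{\kappa^2}{c^2}
\big[\cosh(t+t')\mp b\big]\big[\cosh(t-t')\pm b\big].
\end{equation}
This logarithm equals $L(t-t')-L(t+t')$, where
\begin{equation}
L(t)=\ln\frac{\cosh t+b}{\cosh t-b}
\end{equation}
is positive and decreases with $|t|$. Extending $\varphi$ to an odd
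function, we obtain
\begin{equation}\label{conv}
\Big(\kappa\cosh t+1+\frac d{\kappa\cosh t}\Big)\varphi
=\lambda F\varphi,\qquad
(F\varphi)(t)=\frac1{2\pi bc}\int_{-\infty}^{\infty}\!dt'\,
L(t-t')\varphi(t').
\end{equation}

In Fourier space, $F$ is multiplication by
\begin{equation}\label{F}
F(s)=\frac{\sinh\gamma s}{bc\,s\cosh(\pi s/2)},\qquad
0<F(s)\le F(0)=\frac{2\gamma}{\sin2\gamma}.
\end{equation}
This follows by differentiating $L$ with respect to $\gamma$ and using
$\int dt\,e^{ist}/(\cosh t+\cos\theta)
=2\pi\sinh\theta s/(\sin\theta\sinh\pi s)$. Note that $F(0)>1$ for
every mass ratio.

For $d=0$, Eq.~(\ref{conv}) is linear in $\kappa$. The levels
$\kappa_0\ge\kappa_1\ge\dots$ are the positive eigenvalues of the
bounded self-adjoint operator
\begin{equation}\label{R}
\cR=(\cosh t)^{-1/2}\,(\lambda F-1)\,(\cosh t)^{-1/2},
\end{equation}
acting on the odd functions $\chi=(\cosh t)^{1/2}\varphi$. The term
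containing $F$ is compact, since $F(s)$ and $1/\cosh t$ vanish at
infinity. The other term is negative. The positive spectrum is
therefore discrete, and the min-max principle gives
\begin{equation}\label{minmax}
\kappa_n=\max_{\dim V=n+1}\ \min_{\varphi\in V}\
\frac{\langle\varphi,(\lambda F-1)\varphi\rangle}
{\langle\varphi,\cosh t\;\varphi\rangle},
\end{equation}
whenever the right-hand side is positive.

Let $\lambda=1$. Choose for $V$ the span of the functions
$t^{2l+1}e^{-t^2/2\sigma^2}$, $0\le l\le n$. As $\sigma\to\infty$,
their Fourier transforms concentrate at $s=0$. Thus
$\langle\varphi,F\varphi\rangle/\langle\varphi,\varphi\rangle$ tends
to $F(0)>1$, uniformly on $V$. The quotient in (\ref{minmax}) is
positive for large $\sigma$, and so
\begin{equation}
\kappa_n>0\quad\text{for every }n .
\end{equation}
The channel (\ref{flavor}) has infinitely many levels. Restoring the
units gives the leading term of $B_n$ in (\ref{main}).

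For $n=0$, the same trial function and the inequality
$F(s)\ge F(0)e^{-\pi^2s^2/8}$ give explicit bounds:
\begin{equation}\label{bounds}
0<\max_{\sigma}\,
\frac{F(0)\,(1+\pi^2/8\sigma^2)^{-3/2}-1}
{(1+\sigma^2/2)\,e^{\sigma^2/4}}\le\kappa_0\le F(0)-1 .
\end{equation}
The high levels obey Efimov's law
$\kappa_n/\kappa_{n+1}\to e^{\pi/s_0}$, with $F(s_0)=1$
\cite{Efimov,NE}. We quote this law but do not use it.

On the half-line $t,t'>0$, the kernel $L(t-t')-L(t+t')$ is strictly
positive. The Perron--Frobenius theorem, applied to $\cR+1$, shows
that the deepest level is nondegenerate and that $\varphi_0(t)>0$ for
$t>0$.

In the other flavor channels, Eqs.~(\ref{F}) and (\ref{R}) exclude any
level for $\lambda=-1$ and $\lambda=-1/3$. They also exclude one for
$\lambda=1/3$ when $F(0)\le3$, which holds for $M_P/M_\pi\le9.9$. In
that range, (\ref{flavor}) is the only fully exotic $0^-$ channel that
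binds at this scale.

\subsection{Effect of the $\eta$ meson}

In our units the $\eta$--$\pi$ splitting is
$\Delta=2\mu(M_\eta-M_\pi)/k_*^2$. By (A4), it grows like $\Nc$.
Eliminating the $PP\eta$ component adds to $\cA(\kappa)$ the operator
\begin{equation}
W=\tfrac13\Big(\sqrt{\omega^2+\Delta}-\sqrt\Delta\Big)
-\tfrac13\,\Pi_Q\Pi_q\,K_{\sqrt{\kappa^2+\Delta}}\ ,
\end{equation}
the subtracted constant being part of $d$. The first term lies between
$0$ and $\omega^2/(6\sqrt\Delta)$.

For the second, use $p^2+q^2+2b\,\bp\cdot\bq\ge(1-b)(p^2+q^2)$. The
squared Hilbert--Schmidt norm of $p^{-1}K_\nu\,p^{-1}$ is then at most
\begin{equation}
\frac4{\pi^2}\int_0^\infty\!\!\int_0^\infty
\frac{dp\,dq}{[\nu^2+(1-b)(p^2+q^2)]^2}=\frac1{\pi(1-b)\nu^2}.
\end{equation}
Consequently,
\begin{equation}\label{HS}
|\langle\psi,K_\nu\psi\rangle|\le
\frac C\nu\,\langle\psi,c^2p^2\psi\rangle,\qquad
C=\frac1{c^2\sqrt{\pi(1-b)}} .
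\end{equation}
It follows that
\begin{equation}
-\epsilon\,\omega^2\le W\le\epsilon\,\omega^2,\qquad
\epsilon=\frac{1+2C}{6\sqrt\Delta}=O(\Nc^{-1/2}).
\end{equation}

Adding $\pm\epsilon\omega^2$ to $\cA$ at $d=0$ merely replaces
$\kappa\cosh t$ by $(1\pm\epsilon)\kappa\cosh t$ in (\ref{conv}). By
the counting rule stated after (\ref{mono}), the $n$th level of the
full Hamiltonian (\ref{H}) has $\kappa$ between
$\kappa_n/(1+\epsilon)$ and $\kappa_n/(1-\epsilon)$. The terms
discarded in (\ref{count}), and the $1/\Nc$ corrections to $g$ and to
the masses, have smaller effects. This establishes the first part of
(\ref{main}).

\section{Structure and decay widths}\label{s7}

Let $Z_n$ be the probability of the two-meson component $SP$ in $T_n$.
(If an excited level is degenerate, a suitable basis is understood.)
Since $\delta$ multiplies the number of $S$ mesons,
$Z_n=-\partial\kappa^2/\partial d$. Differentiating (\ref{conv}) at
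$d=0$ and projecting on $\varphi_n$ gives
\begin{equation}\label{Z}
Z_n=2\,\frac{\int dt\,\varphi_n^2/\cosh t}
{\int dt\,\varphi_n^2\cosh t}.
\end{equation}
This is positive and independent of $\Nc$. The component with exactly
two valence quarks and two valence antiquarks therefore keeps a finite
weight in the limit. The remainder is $PP\pi$.

The weight $Z_0$ approaches one for a large mass ratio $M_P/M_\pi$.
Indeed, as $\gamma\to\pi/2$, $cF(s)$ tends uniformly to
$F_\infty(s)=\tanh(\pi s/2)/s$, so $c\cR$ converges in norm. The
Fourier transforms of $\sech t$ and $\sech^2t$ are
$\pi/\cosh(\pi s/2)$ and $\pi s/\sinh(\pi s/2)$. They show that
\begin{equation}
\varphi=\frac{\sinh t}{\cosh^3t}\quad\text{satisfies}\quad
F_\infty\varphi=\tfrac12\cosh t\;\varphi .
\end{equation}
Being positive for $t>0$, this is the ground state; it is the Coulomb
wave function, as expected from \cite{CT}. The integrals in (\ref{Z})
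are $\pi/16$ and $\pi/8$. Hence $c\kappa_0\to1/2$ and $Z_0\to1$.

The widths depend on the $SP$ wave function $u_n(\mathbf r)$ at the
origin. Normalizing $\int d^3r\,|u_n|^2=Z_n$ and using (\ref{Z}), one
finds
\begin{equation}\label{u0}
|u_n(0)|^2=\Big(\frac{k_*\kappa_n}c\Big)^3\,
\frac{\big(\int_0^\infty dt\,\varphi_n\sinh t\big)^2}
{\pi^2\int_0^\infty dt\,\varphi_n^2\cosh t}=O(\Nc^{-3}).
\end{equation}
The integral in the numerator converges. Indeed, $L(t)=O(e^{-|t|})$,
so $F\varphi_n$ is bounded and (\ref{conv}) gives
$\varphi_n=O(e^{-|t|})$. Inserting this once more gives
$\varphi_n=O(|t|e^{-2|t|})$ at large $|t|$. The same estimate holds
uniformly with the $\eta$ included, since its kernel is bounded
pointwise by one third of the pion kernel. For $n=0$, positivity of
$\varphi_0$ implies $u_0(0)\ne0$.

Decays arise from the anti-Hermitian terms generated by the open
channels $XY$. By (B1), neither $S$ nor any slow pair $P\pi$ or $PP$
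has an open channel outside (\ref{H}). These terms therefore involve
the whole system.

The amplitudes $SP\to XY$ are $O(\Nc^{-1})$, and are regular by
(\ref{regular}). The local parts of $PP\pi\to XY$ are
$O(\Nc^{-3/2})$. By unitarity, the anti-Hermitian terms with four,
five and six fields have coefficients of order $\Nc^{-2}$,
$\Nc^{-5/2}$ and $\Nc^{-3}$. After the rescaling, these become
$\Nc^{-3}$, $\Nc^{-5}$ and $\Nc^{-7}$. The first term dominates, and
it is small compared with the spacing between levels. First-order
perturbation theory gives
\begin{equation}\label{width}
\Gamma_n=(v\sigma)_0\,|u_n(0)|^2
=O(\Nc^{-2})\times O(\Nc^{-3})=O(\Nc^{-5}).
\end{equation}
Here $(v\sigma)_0$ is the threshold value of the relative velocity
times the cross section for $SP\to XY$, summed over open channels. It
is computed from the planar amplitudes in the channel (\ref{flavor}).
This completes the derivation of (\ref{main}).

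The states are narrow even on the scale of their binding, since
$\Gamma_n/B_n=O(\Nc^{-3})$. For $T_0$, the power in (\ref{width}) is
attained unless all the planar amplitudes into open channels vanish at
threshold.

\section{Dynamical aspects}\label{s8}

Two questions remain: how accurately the quark mass must be chosen,
and why the states are not seen in the usual counting.

First, consider Eq.~(\ref{STM}) with $\lambda=1$ and $d\ne0$. For
$d>0$, the lowest threshold remains at zero energy, and by
(\ref{mono}) a level rises by at most $d$. For $d<0$, no level rises,
and the threshold moves down to $-\kappa_S^2$, where
$\kappa_S^2+\kappa_S=|d|$. In both cases the $n$th level stays below
threshold as long as
\begin{equation}
|\delta|<B_n .
\end{equation}

Conversely, for $d>0$ the bracket in (\ref{conv}) is at least
$1+2\sqrt d$. No level exists once this exceeds $F(0)$. For $d<0$ and
$\kappa>\kappa_S$, one has $\omega^2+\omega+d>c^2p^2$. By (\ref{HS}),
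no level exists once $\kappa_S\ge C$. Binding thus requires
\begin{equation}
-C(1+C)<d<\tfrac14\,[F(0)-1]^2 .
\end{equation}
The window in $\delta$ is therefore exactly of order $\Nc^{-2}$. At a
fixed mass away from the crossing, this mechanism gives no bound state
at large $\Nc$, in agreement with \cite{LMS3,Allaman}.

Second, charged-pion exchange in $S_{12}P_{34}\to P_{14}S_{32}$ is a
crossed-channel pole of the planar recombination amplitude. That
amplitude has no $s$-channel tetraquark singularity of its own
\cite{CL,Saz}. However, each iteration of the exchange costs a factor
of order $k_*/p$. At fixed $p$ this is a power of $1/\Nc$, whereas at
$p\sim k_*$ all iterations are comparable. The poles arise only from
the complete sum, and cannot be found at any fixed order.

For the same reason, the requirement of two tetraquarks
\cite{LMS1,Saz} does not apply. It presupposes poles of maximal
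strength, with residues of different orders in the direct and
recombination channels. Here the symmetry $1\leftrightarrow3$ makes
the two transition amplitudes equal:
\begin{equation}
A(T_n\to X_{12}Y_{34})=A(T_n\to X_{32}Y_{14})=O(\Nc^{-5/2}).
\end{equation}
A single state contributes to both channels, with residues
$O(\Nc^{-5})$ that respect all the known upper bounds. Its radius is
of order $\Nc$, so the arguments against compact tetraquarks
\cite{LMS2} are not affected.

\section{Conclusion}\label{s9}

The large-$\Nc$ rules allow a positive answer to the question of
existence. Chiral symmetry breaking and the nonrelativistic regime
force the lightest heavy-light scalar meson to cross a two-meson
threshold as the light-quark mass varies. At a nondegenerate crossing,
one cubic vertex survives the limit and binds a tower of fully exotic
tetraquarks. Their number grows without bound with $\Nc$, their masses
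stay finite, and their widths are $O(\Nc^{-5})$. No quark mass has to
grow with $\Nc$.

The result rests on assumptions (A) and (B) and on effective-theory
power counting. It concerns molecular states at a tuned quark mass,
and gives no support to compact tetraquarks.

At $\Nc=3$ the scalar coupling is large, and our formulas need not be
quantitative. They nevertheless single out a channel for lattice
studies: the isoscalar $DD\pi$ system with $J^P=0^-$, at the pion mass
for which the scalar $D$ meson lies on the $D\pi$ threshold.

\end{document}
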